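\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\gM}{\mathfrak M}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}

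\begin{document}

\title{Q.E.D. equivalence in Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese's Q.E.D. equivalence is generated by birational maps, deformations with canonical singularities, and quasi-\'etale morphisms. He proved that all algebraic surfaces of Kodaira dimension zero are equivalent, and asked what happens in higher dimension. We show that in every dimension $N\geq 48$ there are projective manifolds of Kodaira dimension zero that are not equivalent to an abelian variety, nor to any projective manifold with numerically trivial canonical class. The number of classes grows at least like $e^{c\sqrt N}$. The invariant that separates them counts certain singular moduli spaces of sheaves on abelian surfaces among the Beauville--Bogomolov factors of a minimal model. The main step is to prove that every finite quotient of every birational contraction of these spaces, and of their deformations, is terminal.
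\end{abstract}
\maketitle

\section*{Introduction}
We work over $\bC$. Following Catanese \cite{Cat04,Cat07}, consider the equivalence relation on complete algebraic varieties with canonical singularities that is generated by
\begin{itemize}
\item[(a)] birational maps;
\item[(b)] flat proper algebraic families over a connected base, all of whose fibers have canonical singularities;
\item[(c)] quasi-\'etale morphisms, that is, surjective morphisms that are \'etale in codimension one.
\end{itemize}
It is called (algebraic) \emph{Q.E.D. equivalence}. Two curves are equivalent exactly when they have the same Kodaira dimension. In dimension two the basic result is the following.

\begin{theo}[{Catanese \cite{Cat07}}]\label{theocat}
Two smooth projective surfaces of the same Kodaira dimension $\kappa\leq 1$ are Q.E.D. equivalent.
\end{theo}

Surfaces of general type, on the other hand, form infinitely many classes, by Grunewald's appendix to \cite{Cat07}. Catanese asked for the classes of given dimension and Kodaira dimension in general, and in particular whether there is only one (\cite[\S6]{Cat04}, \cite{Cat07}, \cite[Question 9]{BCP06}). For $\kappa=0$ this is a generous form of the expectation that Calabi--Yau varieties are connected by geometric transitions: can every such variety be reached from an abelian variety, once covers and quotients are also allowed? To our knowledge, no obstruction has been found in any dimension. We show that the answer is negative.

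\begin{theo}\label{theo1}
For every $N\geq 48$ there is a smooth projective variety of dimension $N$ and Kodaira dimension zero that is not Q.E.D. equivalent to any smooth projective variety with numerically trivial canonical class. The smooth projective varieties of dimension $N$ and Kodaira dimension zero form at least $p(\lfloor N/50\rfloor)$ Q.E.D. classes, where $p$ is the partition function.
\end{theo}

Theorem \ref{theo1} comes from a new invariant. By a \emph{$K$-trivial variety} we mean a projective variety with canonical singularities and numerically trivial canonical class. A \emph{quasi-\'etale cover} is a finite quasi-\'etale morphism of normal varieties.

Let $A$ be an abelian surface, and let $v=mw$ be the Mukai vector of a sheaf on $A$, with $w$ primitive and $w^2=2k>0$. For a $v$-generic polarization $H$, let $K_v(A,H)$ be a fiber of the Albanese map of the moduli space of semistable sheaves. It is a symplectic variety of dimension $2n$, where $n=m^2k-1$. \emph{Throughout the paper $m\geq 5$, so that $n\geq 24$.}

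\begin{definition}\label{defblock}
A \emph{singular Kummer variety of type $(m,k)$} is a projective symplectic variety that is equivalent to $K_v(A,H)$ under locally trivial deformations. A \emph{block of type $(m,k)$} is a $K$-trivial variety birational to a singular Kummer variety of that type.

A \emph{splitting} of a $K$-trivial variety $Y$ is a quasi-\'etale cover $R_1\times\dots\times R_r\times Z\to Y$ in which the $R_i$ are blocks and no quasi-\'etale cover of $Z$ has a block as a direct factor. We write $\tau(Y)$ for the list of the types of the $R_i$, unordered and with multiplicities.
\end{definition}

\begin{theo}\label{theo2}
The list $\tau(Y)$ does not depend on the splitting. If $V$ is Q.E.D. equivalent to a $K$-trivial variety $Y$, then $V$ is birational to a $K$-trivial variety $Y'$, and $\tau(Y')=\tau(Y)$ for every such $Y'$.
\end{theo}

In particular, every variety that is Q.E.D. equivalent to $K_v(A,H)$ is birational to a finite quotient of a block of the same type.

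The factors of the Beauville--Bogomolov decomposition are usually not preserved by Q.E.D. equivalence. The Kummer construction shows how they change. A finite quotient can acquire crepant divisors, and hence new deformations. In the other direction, contracting a divisor can create new quasi-\'etale covers. The main ingredient of Theorem \ref{theo2} is that neither can happen to a block.

\begin{theo}\label{theo3}
Let $R$ be a block of type $(m,k)$.
\begin{itemize}
\item[(i)] The singular locus of $R$ has codimension at least $2m-2$, and $R_{\reg}$ is simply connected.
\item[(ii)] For every finite group $G\subset\Aut(R)$, the map $R\to R/G$ is quasi-\'etale and $R/G$ is terminal. The same holds if $R$ is a product of blocks.
\end{itemize}
\end{theo}

\begin{rema}
Some lower bound on $m$ is needed. Generalized Kummer varieties ($m=1$) are birational to quasi-\'etale quotients of abelian varieties. For $(m,k)=(2,1)$ there is a quasi-\'etale double cover birational to a manifold of $K3^{[3]}$ type \cite{MRS18}. We do not claim that the dimension $48$ is optimal. Our invariant is empty on smooth $K$-trivial varieties, so it does not decide whether these are all equivalent. We also do not treat the complex analytic version of Q.E.D. equivalence.
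\end{rema}

The varieties $K_v(A,H)$ were studied by Kaledin--Lehn--Sorger \cite{KLS06} and Perego--Rapagnetta \cite{PR23,PR24}, and their monodromy more recently by Buelli \cite{Bue25}. Section \ref{secperiods} recalls what we need about them, together with the deformation theory of Namikawa \cite{Nam06} and Bakker--Lehn \cite{BL22}.

Theorem \ref{theo3}(i) is proved in Section \ref{seccontr}. We deform a given contraction to one that is birational to a moduli space, and then describe it by Bridgeland stability. This way of studying birational models is due to Bayer--Macr\`i \cite{BM14} and Yoshioka \cite{Yos16}; see \cite{MZ16} for O'Grady's singular spaces. Theorem \ref{theo3}(ii) is proved in Section \ref{secquot}. The difficult case is that of a symplectic automorphism that fixes a subvariety of codimension two. The other automorphisms are handled by an estimate of Reid--Tai type, in the spirit of Koll\'ar--Larsen \cite{KL09}.

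In Section \ref{secbir} we show that $\tau$ is a birational invariant, and in Section \ref{secdeg} that it is constant in families. There we use the minimal models of degenerations constructed by Koll\'ar--Laza--Sacc\`a--Voisin \cite{KLSV18}. We also use their method of showing that the central fiber is symplectic and then applying Namikawa's theorem, which was adapted to singular fibers in \cite[\S7]{BL22}. Limits of product decompositions with smooth general fiber were studied by Druel--Guenancia \cite{DG18}. Theorems \ref{theo1} and \ref{theo2} are deduced in Section \ref{secmain}.

\section{Singular Kummer varieties and their periods}\label{secperiods}
An open subset is \emph{big} if its complement has codimension at least two. We write $A_X(E)$ for the log discrepancy of a divisor $E$ over $X$. Quasi-\'etale covers and direct factors of $K$-trivial varieties are $K$-trivial. Birational $K$-trivial varieties have the same log discrepancies, so they are isomorphic in codimension one if both are terminal. Crepant $\bQ$-factorial terminalizations exist by \cite{BCHM10}.

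Symplectic varieties are taken in the sense of \cite{Bea00}. A compact K\"ahler symplectic variety $X$ is \emph{primitive} if $H^1(X,\mc O_X)=0$ and the reflexive $2$-forms are spanned by the symplectic form $\sigma$. We denote its Beauville--Bogomolov--Fujiki form by $q$. We use the following results.

\begin{itemize}
\item[(S1)] A normal variety that is smooth in codimension three, with a symplectic form on its smooth locus, is symplectic \cite{Fle88}. The quotient of a symplectic variety by a finite group preserving $\sigma$ is symplectic \cite{Bea00}. A symplectic variety is terminal if and only if it is smooth in codimension three \cite{Nam01}.
\item[(S2)] Let $K\to Y$ be a $\bQ$-factorial terminalization of a projective symplectic variety. All small deformations of $K$ are locally trivial. There is a finite surjective map $\Def(K)\to\Def(Y)$, covered by a fiberwise bimeromorphic morphism of the two families \cite{Nam06}. If $Y$ is primitive, the deformations of $K$ with period in $H^2(Y,\bC)$ induce locally trivial deformations of $Y$ \cite[Prop.~5.22]{BL22}.
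\item[(S3)] Primitive symplectic varieties satisfy the local Torelli theorem for locally trivial deformations and the Fujiki relation. They are projective as soon as they carry a rational $(1,1)$-class of positive square. Small locally trivial deformations of a projective $\bQ$-factorial terminal one are again $\bQ$-factorial and terminal. Two projective $\bQ$-factorial terminal ones that are birational are equivalent under locally trivial deformations \cite[\S\S5--6]{BL22}.
\item[(S4)] Let $\gM$ be a connected component of the moduli space of $\Lambda$-marked primitive symplectic varieties, where $\Lambda$ has rank at least $5$. Its stabilizer $\Gamma\subset O(\Lambda)$ has finite index. Points of $\gM$ with the same period are bimeromorphic. If one point is $\bQ$-factorial and terminal, then all are \cite[Thm.~1.1]{BL22}. The $\Gamma$-orbit of a period is dense if the corresponding positive real plane contains no nonzero rational vector (\cite{Ver17}, \cite[Prop.~3.11]{BL21}).
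\item[(S5)] The variety $K_v(A,H)$ is a singular, $\bQ$-factorial, terminal, primitive symplectic variety. Its smooth locus is the stable locus, and is simply connected. Its locally trivial deformation class depends only on $(m,k)$. The Mukai homomorphism is a Hodge isometry $\lambda\colon v^\perp\to H^2(K_v(A,H),\bZ)$. In a family of pairs $(A,H)$ with $H$ generic, these varieties form a locally trivial family and $\lambda$ is locally constant \cite{KLS06,PR23,PR24}.
\end{itemize}

Thus every singular Kummer variety is $\bQ$-factorial and terminal, with $b_2=7$. Its smooth locus is simply connected, because locally trivial families are real analytically trivial \cite[Prop.~5.1]{AV21}. By (S3), a $\bQ$-factorial terminalization of a block is a singular Kummer variety of the same type. In particular, blocks are singular primitive symplectic varieties. The type of a block is well defined, since the dimension gives $m^2k$ and the lattice $v^\perp$ gives $k$.

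Now take $v=m(1,0,-k)$ and $\delta=(1,0,k)$, so that $v^\perp=H^2(A,\bZ)\oplus\bZ\delta$. A suitably oriented basis of $H^1(A,\bZ)$ identifies $H^2(A,\bZ)$ with $U^{\oplus3}$; we call this a marking of $A$. It induces a marking of $K_v(A,H)$ by $\Lambda=U^{\oplus 3}\oplus\bZ\delta$.

\begin{lem}\label{lemperiod}
All these marked varieties lie in one component $\gM$. Every projective period orthogonal to $\delta$ is the period of one of them.
\end{lem}
\begin{proof}
The second assertion is the surjectivity of the period map for complex $2$-tori \cite{Shi78}.

For the first, recall that the walls for $v$ in the ample cone have the form $\xi^\perp$, with $\xi\in\NS(A)$ and $-C\leq\xi^2<0$, for an integer $C=C(v)$. Fix $H\in U^{\oplus3}$ with $H^2>0$. The marked surfaces on which $H$ is ample form a Siegel space, and $H$ is generic outside a locally finite union of hypersurfaces. By (S5), the resulting varieties lie in a single component $\gM_H$.

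Say that two classes $H,H'$ of positive square are \emph{adjacent} if $H\cdot H'>(H^2H'^2)^{1/2}$ and the rational plane they span represents none of $-1,\dots,-C$. In that case there is a marked surface with this plane as $\NS(A)_\bQ$, on which both classes are ample. It has no walls, so $K_v(A,H)=K_v(A,H')$ and $\gM_H=\gM_{H'}$.

It remains to find a class $H'$ adjacent to two given non-proportional classes $H_1,H_2$ of positive square. The inequalities hold for every real $H'$ of positive square that is close to an isotropic vector $e$ with $e\cdot H_1>0$ and $e\cdot H_2>0$. For $i=1,2$ and $1\leq j\leq C$, choose distinct odd primes $\ell=\ell_{ij}$ such that $-jH_i^2$ is not a square modulo $\ell$. Require $H'$ to be $\ell$-adically close to $H_i+\xi$, where $\xi\in H_i^\perp\otimes\bQ_\ell$ has square $\ell$. Then $H_i$ and $H'$ span the form $H_i^2x^2+\ell y^2$ over $\bQ_\ell$, which does not represent $-j$. Weak approximation gives a rational $H'$ satisfying all these conditions, and we clear denominators.
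\end{proof}

\section{Birational contractions and Proof of Theorem \ref{theo3}(i)}\label{seccontr}
We first treat the blocks that are birational to a moduli space.

\begin{prop}\label{propwall}
Let $K=K_v(A,H)$ with $v=m(1,0,-k)$. If $Y$ is a $K$-trivial variety birational to $K$, then $\codim\Sing Y\geq 2m-2$.
\end{prop}

We recall the facts about stability conditions that enter the proof. Let $\Stab(A)$ be the connected space constructed in \cite[\S15]{Bri08}. The central charge $Z_s$ of $s\in\Stab(A)$ determines a positive plane $\Pi_s$ in the real algebraic Mukai lattice, which has signature $(2,\rho(A))$. Every positive plane occurs. A stable object of class $u$ has $u^2\geq0$, and the stable objects of class $u$ form a smooth symplectic space of dimension $u^2+2$.

The $s$-semistable objects of class $v$ and fixed phase have a proper good moduli space $M_s$, whose points are the $S$-equivalence classes \cite{AHH23}. It carries a real divisor class $\ell_s$ that is positive on every curve. On any family of objects, $\ell_s$ is the Mukai homomorphism applied to a vector $\xi_s$, which spans $\Pi_s\cap v^\perp$ and depends continuously on $s$ (\cite[\S\S3--4]{BM14}, \cite[Thms.~21.24--21.25]{BLM21}). For $s$ close to $s_0$, an $s$-semistable object of class $v$ is $s_0$-semistable, and an $s_0$-stable one is $s$-stable. This gives a morphism $M_s\to M_{s_0}$ that is an isomorphism over the stable locus. At a suitable large volume limit, $M_s$ is the Gieseker moduli space for $H$ \cite[\S\S9, 14]{Bri08}.

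The determinants of an object and of its Fourier--Mukai transform define a map $M_s\to\widehat A\times A$ (cf.\ \cite{Yos01}). The group $A\times\widehat A$ acts on $M_s$ by translation and tensor product, and this map is equivariant with respect to an isogeny. Let $N_s$ be its fiber over $0$. By equivariance, the stable locus of $N_s$ is smooth of dimension $2n$, with trivial canonical bundle.

\begin{lem}\label{lemdim}
The strictly semistable locus of $N_s$ has dimension at most $2n-(2m-2)$.
\end{lem}
\begin{proof}
Let $u_1,\dots,u_r$, with $r\geq2$, be the classes of the stable factors of a semistable object, listed with repetitions. They lie in $\xi_s^\perp$, which has signature $(1,\rho(A))$, and they lie on the same side of the negative definite hyperplane $\ker Z_s$. Hence they belong to one closed positive cone.

Put $u=u_i$, $u'=v-u_i$ and $t=(u,u')$. We claim that $t\geq m$. If $u$ or $u'$ is isotropic, then $t$ equals $(u,v)$ or $(u',v)$, which is a positive multiple of $m$. Otherwise $u^2,u'^2\geq2$ and $u^2u'^2\leq t^2$, so $u^2+u'^2\leq 2+t^2/2$. Then $2m^2\leq v^2\leq (t+2)^2/2$, and $t\geq 2m-2\geq m$.

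It follows that
\[
v^2=\sum_i\bigl(u_i^2+(u_i,v-u_i)\bigr)\geq\sum_i(u_i^2+2)+2(m-2).
\]
The $S$-equivalence classes of this type depend on at most $\sum(u_i^2+2)$ parameters, hence on at most $v^2+2-(2m-2)$. Passing to $N_s$ lowers the dimension by $4$, and $v^2-2=2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propwall}]
Suppose that a component $U_s$ of the stable locus of $N_s$ contains the general sheaf of $K$, up to shift. Let $K_s$ be the normalization of its closure. By Lemma \ref{lemdim},
\begin{equation}\label{eqcodim}
\codim(K_s\setminus U_s)\geq 2m-2.
\end{equation}
Mukai's $2$-form is generically nondegenerate on $U_s$. Its top power is a section of a trivial line bundle, and all regular functions on $U_s$ are constant. So the form is nondegenerate everywhere on $U_s$. By (S1), the proper algebraic space $K_s$ is terminal with trivial canonical class.

Call $s$ \emph{good} if $U_s$ exists and the objects common to $U_s$ and $K_{\reg}$ form a big open subset of both. The large volume limit is good. We show that for $s$ close to any given $s_0$, the condition $s$ is good if and only if $s_0$ is. By connectedness, every $s$ is then good.

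Assume first that both $U_s$ and $U_{s_0}$ exist. The birational morphism $K_s\to K_{s_0}$ is crepant with terminal target, so it contracts no divisor. It is an isomorphism over $U_{s_0}$. Hence $U_{s_0}$ is big in $U_s$, and the equivalence follows. If $U_{s_0}$ exists, then so does $U_s$. It remains to see that $U_{s_0}$ exists when $s$ is good.

By continuity from the large volume limit, $\lambda(\xi_{s_0})$ lies in the positive cone of $K$. All classes in this cone are big. Indeed, by (S3) a line bundle in the cone becomes ample on a very general small deformation to which it extends, and we apply semicontinuity. As $s$ is good, the pullback of $\ell_{s_0}$ to $K_s$ agrees with $\lambda(\xi_{s_0})$ on a common big open set, so it is big too. Thus $K_s\to N_{s_0}$ is generically finite. By Lemma \ref{lemdim} its image meets the stable locus, as required.

Now let $K'\to Y$ be a $\bQ$-factorial terminalization. It is isomorphic to $K$ in codimension one. An ample class on $Y$ therefore gives a class $x$ in the positive cone of $K$. Choose $s$ with $\Pi_s=\langle v,\lambda^{-1}(x)\rangle$. After scaling, $\ell_s$ and $x$ agree in codimension one. Their pullbacks from $K_s$ and from $Y$ to a common projective resolution are nef, hence equal by the negativity lemma. So the maps from the resolution to $K_s$ and to $Y$ contract the same curves, and $K_s\cong Y$. We conclude by \eqref{eqcodim}.
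\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}(i)]
Let $\pi\colon K\to R$ be a $\bQ$-factorial terminalization. Mark $K$ so that it lies in the component $\gM$ of Lemma \ref{lemperiod}. Let $V\subset\Lambda_\bQ$ be the image of $H^2(R,\bQ)$, so that $V^\perp$ is negative definite. Let $P\subset V_\bR$ be the oriented positive plane given by the period of $K$. Since $P^\perp\subset\Lambda_\bR$ has signature $(1,4)$, it contains an isotropic vector $e\neq0$. Note that $e\notin V^\perp_\bR$.

The line $\bR e$ is a limit of lines $\bR\gamma(\delta)$ with $\gamma\in\Gamma$. To see this, approximate it by the line of an integral isotropic vector $e'$ with $(e',\delta)\neq0$, and choose an integral $a\perp e'$ with $a^2\neq0$. The Eichler transvections
\[
x\longmapsto x+j(x,e')a-j(x,a)e'-\tfrac12j^2a^2(x,e')e'
\]
lie in $\Gamma$ for sufficiently divisible $j$, and they move $\bR\delta$ towards $\bR e'$ as $j\to\infty$.

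For suitable $\gamma$, the rational subspace $V\cap\gamma(\delta)^\perp$ is therefore as close as we like to $V_\bR\cap e^\perp\supset P$. So it contains a rational positive plane close to $P$. By (S2) and (S3), this plane is the period of a small deformation $K_t\to R_t$ of $\pi$, with $R_t$ a locally trivial deformation of $R$. Both $K_t$ and $R_t$ are projective, because the orthogonal complement of the plane in $V$ contains a positive vector. By (S4) and Lemma \ref{lemperiod}, $K_t$ is birational to some $K_v(A,H)$. Proposition \ref{propwall} now gives
\[
\codim\Sing R=\codim\Sing R_t\geq2m-2 .
\]

In particular $R$ is terminal, so $\pi$ is small and is an isomorphism over $R_{\reg}$. Thus $R_{\reg}$ is a big open subset of $K_{\reg}$, and is simply connected.
\end{proof}

\begin{coro}\label{corosmall}
With this notation, $K\setminus R_{\reg}$ has codimension at least $4$ in $K$.
\end{coro}
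\begin{proof}
A component $W$ of codimension $c\leq3$ would meet $K_{\reg}$, and $\sigma|_W$ would have rank at least $2n-2c$. Generically, $\sigma|_W$ is pulled back from $\pi(W)$ \cite[Lemma 2.9]{Kal06}. Hence $\pi(W)\subset\Sing R$ would have codimension at most $6<2m-2$.
\end{proof}

\section{Finite quotients and Proof of Theorem \ref{theo3}(ii)}\label{secquot}
\subsection{Symplectic automorphisms}
The key case is the following.

\begin{prop}\label{proprefl}
Let $g\neq1$ be a symplectic automorphism of finite order of a block $R$. Then the fixed locus of $g$ has codimension at least $4$.
\end{prop}
\begin{proof}
The fixed locus in $R_{\reg}$ is a symplectic submanifold, so it has even codimension. Suppose that it has a component $F^\circ$ of codimension two. Replacing $g$ by a power, we may assume that its order is a prime $p$. Let $K\to R$ be a $\bQ$-factorial terminalization, and let $F$ be the closure of $F^\circ$ in $K$.

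\emph{Step 1: $g$ acts regularly on $K$, and trivially on $H^2(K,\bZ)$.}
The map $g$ acts on $\Pic(R_{\reg})_\bQ=\NS(K)_\bQ$. Let $\alpha$ be a class with $\sum_{i=0}^{p-1}(g^i)^*\alpha=0$. Restricting this relation to $F^\circ$ gives $\alpha|_{F^\circ}=0$ in $\Pic(F^\circ)_\bQ$. By Corollary \ref{corosmall}, $F^\circ$ is big in $F$. Hence $\alpha$ vanishes on the normalization of $F$. The nonzero polynomial
\[
\varphi(\beta)=\int_F\beta^{2n-2},\qquad \beta\in H^2(K,\bC),
\]
is therefore invariant under translation by $\bC\alpha$.

On the other hand, $q(\beta)=0$ implies $\beta^{n+1}=0$. Indeed, this holds by type for the symplectic forms of small deformations of $K$, and these fill an open subset of the quadric. Since $2n-2\geq n+1$, the irreducible polynomial $q$ divides $\varphi$. So $q$ is also invariant under translation by $\bC\alpha$, which forces $\alpha=0$.

Thus $g$ fixes an ample class of $K$ and acts regularly on $K$. It acts trivially on $\NS(K)$, and also on the transcendental lattice because it fixes $\sigma$.

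\emph{Step 2: reduction to a Lagrangian fibration.}
The automorphism $g$ acts on the universal locally trivial deformation of $K$, and by local Torelli it acts trivially on the base. So every small deformation $K_t$ has an automorphism $g_t$ of order $p$ that is trivial on $H^2$ and has a fixed component of codimension two.

Let $(A,H)$ be a very general abelian surface of type $(1,k)$, and put $K'=K_{v'}(A,H)$ with $v'=m(0,H,1)$. The period plane of $K'$ contains no nonzero rational vector. By (S4) and (S5), some $K_t$ is projective and birational to $K'$. The induced birational self-map $g'$ of $K'$ is trivial on $H^2$, hence regular. The symplectic varieties $K_t/\langle g_t\rangle$ and $K'/\langle g'\rangle$ are isomorphic in codimension one. The first is not terminal, so neither is the second. By (S1), $g'$ has a fixed component of codimension two. We may therefore assume that $K=K'$.

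\emph{Step 3: $g$ acts trivially on the base.}
Taking supports gives a Lagrangian fibration $f\colon K\to|L|=\bP^n$, where $L$ is a very ample line bundle of class $mH$. The fiber over a smooth curve $C$ is a torsor under the abelian variety $B_C=\ker(J(C)\to A)$. The singular curves form the dual variety $A^\vee$, an irreducible hypersurface. Its general member has exactly one node. This member is irreducible, since two curves on $A$ have intersection number at least $2$. So the vanishing cycles are non-separating, and the local monodromy on $H_1(B_C,\bQ)$ around $A^\vee$ is nontrivial. Hence $A^\vee$ is exactly the set of critical values of $f$.

Since $g$ preserves $f^*\mc O(1)$, it acts linearly on $|L|$ and preserves $A^\vee$. By biduality, the dual action preserves $A\subset|L|^\vee$. All fibers of $f$ are isotropic \cite{Sch20}, and $F^\circ$ is symplectic of dimension $2n-2$. Thus $\dim f(F)\geq n-1$, and $g$ fixes a hyperplane of $|L|$ pointwise. The dual action then also fixes a hyperplane pointwise, and with it an ample curve in $A$. So it is the identity on $A$, and $g$ is the identity on $|L|$.

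\emph{Step 4: conclusion.}
The form $\sigma$ identifies the tangent bundle of a smooth fiber with the pullback of the cotangent space of the base. So $g$ acts on that fiber as translation by a nonzero point of $B_C[p]\subset H^1(C,\mu_p)$. This class is monodromy invariant. The vanishing cycles are nonzero modulo $p$, so by the Picard--Lefschetz formula the class is zero on each of them. They generate the kernel of the surjection $H_1(C,\bZ)\to H_1(A,\bZ)$. Hence the class comes from a line bundle $\mc P\in\Pic^0(A)$ of order $p$, and $g$ is the map $\mc E\mapsto\mc E\otimes\mc P$.

There are no fixed points on smooth fibers, so $f(F)=A^\vee$. We obtain a rank one torsion-free sheaf $\mc E\cong\mc E\otimes\mc P$ on an irreducible curve $C$ with one node. Then $\mc P$ is trivial on the normalization of $C$. Let $A'\to A$ be the \'etale cover of degree $p$ defined by $\mc P$. The preimage of $C$ in $A'$ has $p$ components. They are translates of each other, so any two have intersection number $L^2/p$. But the only singularities of this preimage are $p$ nodes. Therefore $\binom p2L^2/p\leq p$, and so $L^2\leq4$. This contradicts $L^2=2m^2k$.
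\end{proof}

\subsection{Arbitrary automorphisms}
We say that an automorphism \emph{fixes a divisor $E$ over $X$ pointwise} if it preserves the valuation $\ord_E$ and acts trivially on $\bC(E)$. If its order is $e$, it then acts on the conormal direction of $E$ by a primitive $e$-th root of unity. Recall that if $X\to Y$ is a quasi-\'etale cover and $E$ lies above $E'$ with ramification index $e$, then $A_X(E)=eA_Y(E')$.

\begin{prop}\label{propage}
Let $X=R\times Z$, where $R$ is a product of blocks and $Z$ is $K$-trivial. Let $h=(h_R,h_Z)$ be an automorphism of finite order $e$ with $h_R\neq1$. If $h$ fixes a divisor $E$ over $X$ pointwise, then $A_X(E)>e$.
\end{prop}
\begin{proof}
The automorphism $h_R$ permutes the factors of $R$, by the elementary Lemma \ref{lemprod} below. Choose an orbit $R_1,\dots,R_s$ such that $h$ acts on $R'=R_1\times\dots\times R_s$ with order $e'>1$. Put $\dim R_i=2n$.

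The divisor $E$ does not dominate $R'$, since $h$ is trivial on $\bC(E)$. So $\ord_E$ restricts on $\bC(R')$ to $c\cdot\ord_D$, where $c\geq1$ and $D$ is a divisor over $R'$ that is fixed pointwise by $h$. Comparing the two conormal characters shows that $e$ divides $ce'$. If $D$ is a smooth divisor on a resolution $\widetilde R'$, then $(\widetilde R'\times Z,D\times Z)$ is log canonical. Hence
\[
A_X(E)\geq cA_{R'}(D)\geq(e/e')A_{R'}(D),
\]
and it suffices to prove that $A_{R'}(D)>e'$.

The automorphism $h^s$ multiplies the symplectic form $\sigma_1$ of $R_1$ by a root of unity. This is an eigenvalue on a transcendental lattice of rank at most $6$, so its order is at most $18$. Consequently $h$ has a symplectic eigenform $\sigma=\sum c_i\sigma_i$ on $R'$ whose eigenvalue has order $r\leq18s$.

Let $I\subset\Aut(R')$ be the group generated by $h^r$. It has order $e'/r$ and preserves $\sigma$. A nontrivial element of $I$ either moves the factors, or acts symplectically on each of them. In both cases its fixed locus has codimension at least $4$; in the second case this is Proposition \ref{proprefl}. By (S1), $Q=R'/I$ is symplectic and terminal. The image $D_0$ of $D$ satisfies $A_{R'}(D)=(e'/r)A_Q(D_0)$, so we must show that $A_Q(D_0)>r$.

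If $r=1$, then $h$ fixes no divisor of $R'$ pointwise. So $D_0$ is exceptional, and $A_Q(D_0)>1$.

If $r>1$, take an equivariant resolution of $Q$ containing $D_0$. Let $t$ be a local equation of $D_0$ at a general point, and complete it to a coordinate system. Write $\sigma=dt\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are regular and do not involve $dt$. The restriction $\sigma|_{D_0}$ is invariant under $h$, while the eigenvalue of $\sigma$ is not $1$. So $\sigma|_{D_0}=0$, that is, $t$ divides $\beta$. Then $\sigma^{ns}=ns\,dt\wedge\alpha\wedge\beta^{ns-1}$ vanishes to order at least $ns-1$ along $D_0$. Since $\sigma^{ns}$ generates $\omega_Q$, we get $A_Q(D_0)\geq ns\geq24s>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}(ii)]
Let $E$ be a divisor over $R$ whose inertia group in $G$ has order $e$. If $e>1$, then $A_R(E)>e$ by Proposition \ref{propage}. In particular $E$ is exceptional, so $R\to R/G$ is quasi-\'etale. The image of any exceptional $E$ has log discrepancy $A_R(E)/e>1$; for $e=1$ this holds because $R$ is terminal.
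\end{proof}

\section{Splittings; birational invariance}\label{secbir}

\begin{lem}\label{lemprod}
Let $R,R'$ be products of blocks, and let $Z,Z'$ be normal projective varieties with no block as a direct factor. Every isomorphism $R\times Z\cong R'\times Z'$ is the product of an isomorphism $Z\cong Z'$ and of isomorphisms between the factors of $R$ and those of $R'$, taken in some order.
\end{lem}
\begin{proof}
If $H^1(S,\mc O_S)=0$, then $\Pic(S\times T)=\Pic S\times\Pic T$. So every contraction of $S\times T$ onto a normal projective variety is a product of contractions of $S$ and of $T$. Hence any decomposition $S\times T=X_1\times X_2$ has the form $X_i=S_i\times T_i$, with $S=S_1\times S_2$ and $T=T_1\times T_2$.

A block is indecomposable, since it has no reflexive $1$-forms and its only reflexive $2$-form, up to scale, is nondegenerate. By induction, every direct factor of a product of blocks is a subproduct. Now write $R'=R_1\times Z_1$ and $Z'=R_2\times Z_2$ as above. Then $R_2$ and $Z_1$ are products of blocks, and they are factors of $Z'$ and $Z$ respectively. So they are points, and the lemma follows.
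\end{proof}

Splittings exist, by induction on the dimension. If $R$ is a product of blocks, then $R_{\reg}$ is simply connected by Theorem \ref{theo3}(i). So every quasi-\'etale cover of $R\times Z$ has the form $R\times Z'$, and a quasi-\'etale cover of a splitting is a splitting with the same blocks. Two splittings of $Y$ have a common cover. By Lemma \ref{lemprod}, \emph{the list $\tau(Y)$ is well defined, and it is unchanged by quasi-\'etale covers.}

Take a Galois splitting $R\times Z\to Y$. Its group lies in $\Aut R\times\Aut Z$, again by Lemma \ref{lemprod}. Dividing $Z$ by the subgroup that acts trivially on $R$, we obtain a splitting for which
\begin{equation}\label{eqsplit}
Y=(R\times Z)/G,\qquad G\text{ acts diagonally, and faithfully on }R.
\end{equation}

\begin{prop}\label{propbir}
If $Y$ and $Y'$ are birational $K$-trivial varieties, then $\tau(Y)=\tau(Y')$.
\end{prop}
\begin{proof}
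Write $Y=X/G$ as in \eqref{eqsplit}, with $X=R_1\times\dots\times R_r\times Z$. Let $X'$ be the normalization of $Y'$ in $\bC(X)$. A prime divisor of $Y'$ has log discrepancy $1$ over $Y$. So a divisor $E\subset X'$ above it, with inertia group of order $e$, satisfies $A_X(E)=e$. Proposition \ref{propage} gives $e=1$. Thus $X'\to Y'$ is quasi-\'etale, and $X'$ is a $K$-trivial variety birational to $X$.

Let $W=K_1\times\dots\times K_r\times Z^+$ be the product of $\bQ$-factorial terminalizations of the factors of $X$. It is terminal, hence isomorphic in codimension one to a terminalization of $X'$. So $X'=\operatorname{Proj}\bigoplus_jH^0(W,jD)$ for a big divisor $D$ on $W$. Since the $K_i$ have irregularity zero, $D$ is linearly equivalent to a sum of divisors pulled back from the factors. Each of these is big, so its section ring is finitely generated \cite{BCHM10}. The section ring of $D$ is their Segre product. Therefore $X'=R_1'\times\dots\times R_r'\times Z'$, with $R'_i$ birational to $R_i$. The $R'_i$ are $K$-trivial, hence blocks. This shows that $\tau(Y)\subset\tau(Y')$, and we conclude by symmetry.
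\end{proof}

\section{Degenerations of blocks and of splittings}\label{secdeg}
In this section $B$ is a smooth connected algebraic curve. A \emph{$K$-trivial family} is a flat projective morphism $\mc Y\to B$ all of whose fibers are $K$-trivial varieties. By \cite{Kaw99}, if a fiber of a flat proper family over $B$ has canonical singularities, then so do the nearby fibers and the total space near it. We use the following result, whose proof rests on the minimal model program and on work of Fujino and Lai.

\begin{theo}[{Koll\'ar--Laza--Sacc\`a--Voisin \cite[Thm.~1.1 and Rem.~1.4]{KLSV18}}]\label{theoklsv}
Let $\mc X\to B$ be a projective morphism whose geometric generic fiber is irreducible and birational to a $K$-trivial variety. Assume that each fiber has a non-uniruled component $X_b^*$ of multiplicity one. Then, after a finite base change, $\mc X$ is birational over $B$ to a $K$-trivial family whose fiber over $b$ is birational to $X_b^*$.
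\end{theo}

\begin{prop}\label{propblock}
If one fiber of a $K$-trivial family $\mc Y\to B$ is a block of type $(m,k)$, then every fiber is.
\end{prop}
\begin{proof}
Let $S\subset B$ be the set of points whose fiber is such a block. Suppose that a fiber $Y_0$ is primitive symplectic, with $\bQ$-factorial terminalization $K_0$. By (S2) and (S3), each nearby fiber is birational to a projective, $\bQ$-factorial, terminal, locally trivial deformation of $K_0$. So a small analytic neighborhood of $0$ is either contained in $S$ or disjoint from it. In particular $S$ is open, and it suffices to prove that every fiber $Y_0$ is primitive symplectic.

The numbers $h^i(Y_b,\mc O_{Y_b})$ are constant \cite{KK10}. Thus every fiber has irregularity zero and a one-dimensional space of reflexive $2$-forms. Let $t$ be a coordinate at $0$, and let $\sigma$ be a local generator of the direct image of $\Omega^{[2]}_{\mc Y/B}$. Its restriction $\sigma_0$ to the smooth locus of $Y_0$ is nonzero, since $\sigma$ is not divisible by $t$. As $S$ is infinite, $\sigma$ is nondegenerate on the generic fiber. So $\sigma^n\wedge dt=t^a\Omega$, where $a\geq0$ and $\Omega$ generates $\omega_{\mc Y}$ near $Y_0$. We have to show that $a=0$.

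Let $\eta$ be a Fubini--Study form for a relative projective embedding. For small $t\neq0$, the Fujiki relation on $Y_t$ gives
\[
\Bigl(\int_{Y_t}\sigma_t\wedge\bar\sigma_t\wedge\eta^{2n-2}\Bigr)^n=c\int_{Y_t}(\sigma_t\wedge\bar\sigma_t)^n,
\]
where $c>0$ depends only on $n$ and on the degree of the fibers. The integrand on the left is nonnegative and $\sigma_0\neq0$, so the left side is bounded away from zero as $t\to0$. Hence $\int_{Y_t}|\Omega/dt|^2\geq c'|t|^{-2a}$ with $c'>0$. But $\Omega$ is square integrable near $Y_0$, because $\mc Y$ is canonical. By Fubini's theorem $|t|^{-2a}$ is integrable on a disk, so $a=0$.
\end{proof}

Next we extend a splitting from one fiber to the nearby ones. The proof combines Schlessinger's depth argument \cite{Sch71} with the usual deformation theory of products (cf.\ \cite{BHPS13}).

\begin{lem}\label{lemspread}
Let $\mc Y\to B$ be a $K$-trivial family, and let $X_0=R_1\times\dots\times R_r\times Z\to Y_0$ be a splitting as in \eqref{eqsplit}. Over an \'etale neighborhood of $0$, it extends to a morphism
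\[
\mc R_1\times_B\dots\times_B\mc R_r\times_B\mc Z\longrightarrow\mc Y
\]
that is a quasi-\'etale cover on each fiber, where the $\mc R_i$ and $\mc Z$ are $K$-trivial families.
\end{lem}
\begin{proof}
Put $R=\prod R_i$. By Theorem \ref{theo3}(ii), $R/G$ is smooth in codimension two, so by purity $G$ acts freely on $R$ in codimension two. Thus $X_0\to Y_0$ is \'etale over an open set $i\colon U\hookrightarrow Y_0$ whose complement has codimension at least $3$.

Let $Y_j$ be the $j$-th infinitesimal neighborhood of $Y_0$. The \'etale cover of $U$ lifts uniquely to $Y_j|_U$; let $\mc A_j$ be its sheaf of algebras. Since $X_0$ is Cohen--Macaulay, $R^1i_*\mc A_0=0$. So the sequences $0\to i_*\mc A_0\to i_*\mc A_j\to i_*\mc A_{j-1}\to0$ are exact. The algebras $i_*\mc A_j$ therefore define a formal flat deformation $(X_j)$ of $X_0$, finite over $(Y_j)$.

We claim that this deformation is a product. Write $X_0=R_1\times T$. We have $H^1(R_1,\mc O_{R_1})=0$, and $R_1$ has no vector fields because it has no reflexive $1$-forms. By the first vanishing, the projection lifts to flat morphisms $X_j\to T_j$, where $(T_j)$ is a deformation of $T$. By the K\"unneth formula, the map
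\[
\operatorname{Ext}^a(\mathbb L_{R_1},\mc O_{R_1})\longrightarrow\operatorname{Ext}^a(\mathbb L_{X_0/T},\mc O_{X_0})
\]
is injective for $a=2$, and by the second vanishing it is bijective for $a=1$. Suppose that $X_{j-1}=R_{1,j-1}\times T_{j-1}$ over $T_{j-1}$. Since $X_j$ exists, the injectivity shows that $R_{1,j-1}$ lifts to order $j$. The bijectivity shows that the lift can be chosen so that $X_j=R_{1,j}\times T_j$. Repeating this for the other factors proves the claim.

The formal factors are projective, as one sees by restricting a polarization of $(X_j)$ to slices through smooth points. Grothendieck's existence theorem and Artin approximation give flat projective families, and a morphism to $\mc Y$, over an \'etale neighborhood of $0$, with the given central fiber. The remaining assertions are open conditions on the base.
\end{proof}

\begin{prop}\label{propfam}
In a $K$-trivial family $\mc Y\to B$, the list $\tau(Y_b)$ is independent of $b$.
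\end{prop}
\begin{proof}
It suffices to show that $\tau(Y_b)\subset\tau(Y_c)$ for any two points $b,c$. Apply Lemma \ref{lemspread} at $b$. After a finite base change, the families $\mc R_1,\dots,\mc R_r$ and $\mc R_0:=\mc Z$ are defined over a Zariski open subset of $B$. By Proposition \ref{propblock}, for $i\geq1$ the fibers of $\mc R_i$ are blocks of a fixed type. From now on we work near $c$.

Let $\mc X$ be the normalization of $\mc Y$ in the function field of the fiber product of the $\mc R_i$. After a further base change, Abhyankar's lemma shows that $\mc X\to\mc Y$ is unramified over the generic point of $Y_c$, hence quasi-\'etale. The pair $(\mc Y,Y_c)$ is plt by inversion of adjunction, and so $(\mc X,X_c)$ is plt. As $X_c$ is connected, it is irreducible and normal. By purity, $X_c\to Y_c$ is \'etale over the smooth locus of $Y_c$. Thus $X_c$ is $K$-trivial and $\tau(X_c)=\tau(Y_c)$.

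We show that $X_c$ is birational to a product by comparing orders of a pluricanonical form (cf.\ \cite{MN15}). After base change, choose projective semistable models $\mc S_i$ of resolutions of the $\mc R_i$. Fix $j>0$ such that the $j$-th power of the canonical sheaf is trivial on the generic fiber of each $\mc R_i$. Scale a generator so that it gives a regular section $\Omega_i$ of $\omega_{\mc S_i/B}^{\otimes j}$ that does not vanish along some component $D_i$ of the fiber over $c$.

The fiber product $\mc S$ of the $\mc S_i$ is toroidal over $B$ with reduced fibers, so $(\mc S,S_c)$ is log canonical. The product $\Omega$ of the $\Omega_i$ is regular on $\mc S$ and does not vanish along $D=\prod D_i$. For a divisor $E$ of multiplicity one over $c$, the order of $\Omega$ along $E$, as a relative $j$-canonical form, is
\[
jA_{(\mc S,S_c)}(E)+\ord_E(\operatorname{div}_{\mc S}\Omega)\;=\;jA_{(\mc X,X_c)}(E)+\ord_E(\operatorname{div}_{\mc X}\Omega).
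\]
Here $\operatorname{div}_{\mc X}\Omega=aX_c$ for some integer $a$. Taking $E=X_c$ gives $a\geq0$. Taking $E=D$ gives $0=jA_{(\mc X,X_c)}(D)+a$. So $A_{(\mc X,X_c)}(D)=0$, and since the pair is plt, $D$ and $X_c$ define the same valuation.

Thus $X_c$ is birational to $\prod D_i$, and no $D_i$ is uniruled. Apply Theorem \ref{theoklsv} to each $\mc S_i$, and then Proposition \ref{propblock}. We find that $D_0$ is birational to a $K$-trivial variety, and that for $i\geq1$ the variety $D_i$ is birational to a block of the same type as the fibers of $\mc R_i$. Proposition \ref{propbir} now gives $\tau(Y_b)\subset\tau(X_c)=\tau(Y_c)$.
\end{proof}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}}\label{secmain}
The varieties in a chain of Q.E.D. equivalences need be neither minimal nor projective. The following form of the theory of numerical dimension zero allows us to replace them by $K$-trivial varieties.

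\begin{lem}\label{lemnum}
Let $V$ be a complete variety with canonical singularities, with $dK_V$ Cartier for some $d>0$. Then $V$ is birational to a $K$-trivial variety $Y$ if and only if $V$ is not uniruled and, for every torsion-free coherent sheaf $\mc G$, the numbers $h^0(V,\mc G(jdK_V))$, $j\geq0$, are bounded. In this case $Y$ can be chosen so that every prime divisor of $Y$ is the strict transform of a divisor of $V$.
\end{lem}
\begin{proof}
Let $\pi\colon\widetilde V\to V$ be a log resolution with $\widetilde V$ projective, and let $E$ be its reduced exceptional divisor. Recall from \cite[Ch.~V]{Nak04} that a pseudo-effective $\bQ$-divisor $D$ has numerical dimension zero if and only if $h^0(\mc L(jD))$ is bounded for every ample $\mc L$, as $j$ runs through the positive multiples of a suitable integer.

If $Y$ exists, then $K_{\widetilde V}$ has numerical dimension zero. Since $\pi^*\mc G$ modulo torsion embeds in a sum of ample line bundles, the conditions hold.

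Conversely, assume the conditions. Then $K_{\widetilde V}$ is pseudo-effective \cite{BDPP13}. The divisor $D=K_{\widetilde V}+\frac12E$ is the sum of $\pi^*K_V$ and an exceptional divisor, so
\[
h^0(\widetilde V,\mc L(2jdD))\leq h^0\bigl(V,(\pi_*\mc L)^{\vee\vee}(2jdK_V)\bigr).
\]
Hence $D$ and $K_{\widetilde V}$ have numerical dimension zero. By \cite[V.4.9]{Nak04}, $\kappa(\widetilde V)=0$. By \cite{Dru11,Gon11}, there is a birational contraction from $\widetilde V$ to a klt pair $(Y,\frac12E_Y)$ with $K_Y+\frac12E_Y\sim_\bQ0$. As a multiple of $K_Y$ is effective, $E_Y=0$ and $K_Y\sim_\bQ0$. A nonzero pluricanonical form on $\widetilde V$ has no zeros on $Y$ and is regular on every resolution, so $Y$ is canonical. Finally, the equality $E_Y=0$ is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We saw in Section \ref{secbir} that $\tau$ is well defined. By Proposition \ref{propbir}, it extends to a birational invariant of the varieties that have a $K$-trivial birational model. We check that the existence of such a model, and the value of $\tau$, are preserved by the operations (c) and (b).

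Let $f\colon V\to W$ be a quasi-\'etale morphism. Then $K_V=f^*K_W$, so $\kappa(V)=\kappa(W)$. A torsion-free sheaf $\mc G$ on $W$ embeds in $f_*(f^*\mc G/\text{torsion})$. By Lemma \ref{lemnum}, if $V$ has a $K$-trivial model, then so does $W$. Conversely, let $Y$ be a $K$-trivial model of $W$ as in the last assertion of that lemma. The morphism $f$ is finite and \'etale over the generic point of every divisor of $W$. So the normalization of $Y$ in $\bC(V)$ is a quasi-\'etale cover of $Y$. It is a $K$-trivial model of $V$, and $\tau(V)=\tau(W)$.

Now let $\mc V\to B$ be a flat proper family whose fibers have canonical singularities, and assume that $V_0$ has a $K$-trivial model. Joining points by chains of curves, we may assume that $B$ is a smooth connected curve. Then $\mc V$ is canonical \cite{Kaw99}, and in particular $\bQ$-Gorenstein. The geometric generic fiber is not uniruled, since uniruledness specializes \cite[IV.1]{Kol96}.

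After a finite base change, any torsion-free sheaf on the geometric generic fiber embeds in the restriction of a reflexive sheaf $\mc G$ on $\mc V$. The sheaf $\mc G$ is flat over $B$, and $\mc G|_{V_0}$ is torsion-free. By semicontinuity and Lemma \ref{lemnum}, the geometric generic fiber has a $K$-trivial model. By semicontinuity again, every fiber has a nonzero plurigenus, so no fiber is uniruled.

By Chow's lemma, $\mc V$ has a birational modification that is projective over $B$. The strict transform of each $V_b$ has multiplicity one in its fiber. Theorem \ref{theoklsv} gives a $K$-trivial family whose fibers are birational to the $V_b$, and $\tau$ is constant in it by Proposition \ref{propfam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $Y$ be a smooth $K$-trivial variety. Its quasi-\'etale covers are \'etale, hence smooth, while blocks are singular. So $\tau(Y)$ is empty.

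Let $k_1,\dots,k_r$ be positive integers with $\sum(50k_i-2)\leq N$. Let $K_i$ be a singular Kummer variety of type $(5,k_i)$; it has dimension $50k_i-2$. Let $T$ be an abelian variety of dimension $N-\sum\dim K_i$, and let $V$ be a projective resolution of $K_1\times\dots\times K_r\times T$. Then $\kappa(V)=0$ and
\[
\tau(V)=\{(5,k_1),\dots,(5,k_r)\}.
\]
By Theorem \ref{theo2}, the choice $r=k_1=1$ proves the first assertion. Letting $(k_1,\dots,k_r)$ run through the partitions of $\lfloor N/50\rfloor$ proves the second.
\end{proof}

\begin{thebibliography}{BCHM10}
\bibitem[AHH23]{AHH23} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem[AV21]{AV21} E. Amerik, M. Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. 27 (2021).
\bibitem[BL21]{BL21} B. Bakker, C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).
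\bibitem[BL22]{BL22} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).
\bibitem[BCP06]{BCP06} I. Bauer, F. Catanese, R. Pignatelli, \emph{Complex surfaces of general type: some recent progress}, arXiv:math/0602477.
\bibitem[BLM+21]{BLM21} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem[BM14]{BM14} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Bea00]{Bea00} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).
\bibitem[BHPS13]{BHPS13} B. Bhatt, W. Ho, Zs. Patakfalvi, C. Schnell, \emph{Moduli of products of stable varieties}, Compos. Math. 149 (2013).
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
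\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math. J. 141 (2008).
\bibitem[Bue25]{Bue25} L. Buelli, \emph{Locally trivial monodromy of moduli spaces of sheaves on Abelian surfaces}, arXiv:2510.23193.
\bibitem[Cat04]{Cat04} F. Catanese, \emph{From Abel's heritage: transcendental objects in algebraic geometry and their algebraization}, arXiv:math/0307068.
\bibitem[Cat07]{Cat07} F. Catanese, \emph{Q.E.D. for algebraic varieties}, with appendices by F. Grunewald and S. Rollenske, J. Differential Geom. 77 (2007), 43--75.
\bibitem[Dru11]{Dru11} S. Druel, \emph{Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle}, Math. Z. 267 (2011).
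\bibitem[DG18]{DG18} S. Druel, H. Guenancia, \emph{A decomposition theorem for smoothable varieties with trivial canonical class}, J. \'Ec. polytech. Math. 5 (2018).
\bibitem[Fle88]{Fle88} H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988).
\bibitem[Gon11]{Gon11} Y. Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. 18 (2011).
\bibitem[Kal06]{Kal06} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem[Kaw99]{Kaw99} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
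\bibitem[KK10]{KK10} J. Koll\'ar, S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).
\bibitem[KL09]{KL09} J. Koll\'ar, M. Larsen, \emph{Quotients of Calabi--Yau varieties}, in: Algebra, arithmetic, and geometry, Vol. II, Birkh\"auser, 2009.
\bibitem[KLSV18]{KLSV18} J. Koll\'ar, R. Laza, G. Sacc\`a, C. Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018). Numbering as in the arXiv version.
\bibitem[MZ16]{MZ16} C. Meachan, Z. Zhang, \emph{Birational geometry of singular moduli spaces of O'Grady type}, Adv. Math. 296 (2016).
\bibitem[MRS18]{MRS18} G. Mongardi, A. Rapagnetta, G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. 154 (2018).
\bibitem[MN15]{MN15} M. Musta\c t\u a, J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).
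\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
\bibitem[Nam01]{Nam01} Y. Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.
\bibitem[Nam06]{Nam06} Y. Namikawa, \emph{On deformations of $\bQ$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).
\bibitem[PR23]{PR23} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on $K3$ and Abelian surfaces}, Algebr. Geom. 10 (2023).
\bibitem[PR24]{PR24} A. Perego, A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on $K3$ and Abelian surfaces}, Adv. Math. 440 (2024).
\bibitem[Sch71]{Sch71} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. 14 (1971).
\bibitem[Sch20]{Sch20} M. Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
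\bibitem[Shi78]{Shi78} T. Shioda, \emph{The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo 25 (1978).
\bibitem[Ver17]{Ver17} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds: an erratum}, arXiv:1708.05802.
\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\bibitem[Yos16]{Yos16} K. Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, arXiv:1206.4838.
\end{thebibliography}
\end{document}
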